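\documentclass[a4paper]{jpconf}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\on}{\mathrm{on}}
\newcommand{\off}{\mathrm{off}}

\begin{document}
\title{Imry-Ma rounding and the Harris bound for magnetic models on Voronoi-Delaunay lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ising, Potts and Blume-Capel ferromagnets with equal couplings are considered on Poissonian Voronoi-Delaunay lattices. Simulations have indicated that this purely topological disorder preserves first-order transitions in two dimensions and escapes the Harris criterion. It is proved here that neither conclusion survives the thermodynamic limit. In two dimensions the quenched free energy is continuously differentiable for every number of Potts states, every spin and every crystal field, so there is no latent heat. In every dimension $d\ge2$ the finite-size scaling exponent obeys $\nu\ge2/d$. The proofs rest on sites of coordination number $d+1$, which act as independent random bonds hidden in the lattice.
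\end{abstract}

\section{Introduction}

Two criteria describe the effect of quenched disorder on a phase transition. According to Harris \cite{harris}, a critical point with $d\nu<2$ is unstable. According to Imry, Ma and Wortis \cite{imry}, a first-order transition is rounded in two dimensions. For independent random couplings both have rigorous forms: the bound $\nu\ge2/d$ of Chayes {\it et al.} \cite{ccfs} and the theorem of Aizenman and Wehr \cite{aw}. The latter has been made quantitative by Dario {\it et al.} \cite{dhp} and, for the random-bond Potts model on the square lattice, by Su and Sun \cite{susun}.

Voronoi-Delaunay (VD) lattices have long appeared to be an exception. Janke and Villanova found that the planar eight-state Potts model keeps its first-order transition \cite{jv95}, and that the three-dimensional Ising model keeps its exponent $\nu\approx0.630<2/3$ \cite{jv02}. Lima and co-workers obtained similar results for other Potts models \cite{lima}. The review by Lima and Plascak \cite{review} collects these data. It concludes that the Harris criterion seems ineffective on such lattices, regards a finite-size explanation as implausible, and leaves the order and universality class of the transitions as an open problem.

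Barghathi and Vojta \cite{bv} later observed that Euler's relation suppresses the fluctuations of the mean coordination number of a planar triangulation. They proposed modified criteria, under which a planar critical point is stable for $\nu>2/3$ and first-order transitions can survive. They also noted that renormalization can be expected to generate weak uncorrelated disorder, although they detected none. Schrauth {\it et al.} \cite{schrauth} found a violation of the modified criterion on another lattice. Very recently, Das \cite{das} simulated a dimer-loop model on VD lattices and saw fluctuations of the ordinary Harris type, which follow the variance of the coordination number. These works are numerical or heuristic, and we know of no theorem that decides either question.

The results of \cite{ccfs,aw,dhp,susun} do not apply directly, because no coupling is random. Adding a point to a VD lattice generally destroys bonds as well as creating them, and changing the density of points only changes the unit of length.

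In this paper both questions are settled for the three families of models treated in \cite{review}. The next section gives the models, the lattices and the results. Section \ref{geo} finds independent binary variables inside the lattice, and section \ref{resp} shows that they control the response to every bond. The two criteria are proved in sections \ref{im} and \ref{ha}, and the final section compares the outcome with the simulations.

\section{Models, lattices and results}

\subsection{Models}

On a finite graph, the spin-$S$ Blume-Capel model has Boltzmann weight
\begin{equation}
\exp\Big(\beta\sum_{\av{a,b}}\sigma_a\sigma_b-\Delta\sum_a\sigma_a^2\Big),\qquad \sigma_a\in\{-S,-S+1,\dots,S\},
\end{equation}
where $\beta>0$ and $\Delta\in\mathbb R$ is $\beta$ times the crystal field. We take $S\ge1$. The case $\Delta=0$ is the spin-$S$ Ising model.

The $q$-state Potts model is used in its random-cluster form. Each bond $e$ is open ($\omega_e=1$) or closed ($\omega_e=0$), and the weight is
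\begin{equation}
v^{|\omega|}q^{k(\omega)},\qquad v=e^\beta-1,
\end{equation}
with $|\omega|$ open bonds and $k(\omega)$ clusters. Any real $q>1$ is allowed, and $q=2$ is the spin-$1/2$ Ising model.

The {\it local energies} at a site $a$ are the variables $\omega_{ab}$ for the Potts model, and $\sigma_a\sigma_b$ and $\sigma_a^2$ for the Blume-Capel model, where $b$ runs over the neighbors of $a$. Thermal averages and covariances are written $\av{\cdot}$ and $\Cov$. The following standard facts will be used.

(i) {\it Potts model} \cite{grimmett}. Given all other bonds, a bond is open with probability $p=v/(1+v)$ if its ends are otherwise connected, and with probability $p'=v/(q+v)<p$ if they are not. Increasing functions are positively correlated (the FKG inequality), also after conditioning on the states of some bonds. The conditional law is stochastically increasing in those states.

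(ii) {\it Blume-Capel model} \cite{ginibre}. Call an entire power series {\it positive} if its coefficients are nonnegative. For nonnegative couplings and fields, and positive series $h,h'$ in the spins, one has $\av h\ge0$ and $\Cov(h,h')\ge0$ (the Griffiths inequalities).

\subsection{Voronoi-Delaunay random lattices}

The sites form a Poisson process of intensity $\lambda$ in $\mathbb R^d$, or in a $d$-dimensional torus of integer side $L\ge10$, with $d\ge2$. A closed ball is {\it empty} if it has no site in its interior. Two sites are joined by a bond if they lie on a common empty ball, that is, if their Voronoi cells meet. The graph is unchanged by dilations, so $\lambda$ only fixes the unit of length. We take it to be a large constant depending on $d$. Averages and variances over the lattice are written $\EE$ and $\Var$.

The unit cubes of the integer grid are called {\it blocks}, and the distance between two blocks is that between their midpoints. Let $\Lambda_L(Q)$ be the cube of $(2L+1)^d$ blocks centered on the block $Q$, and put $\Lambda_L=\Lambda_L(Q_0)$ for a fixed block $Q_0$.

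For a finite union of blocks $\Lambda$, let $\partial\Lambda$ be the set of bonds with exactly one end in $\Lambda$. In the free state $\av\cdot^0_\Lambda$ these bonds are deleted, and their local energies are set to zero. In the ordered state $\av\cdot^+_\Lambda$ they are kept, and the outside sites are fixed to $+S$ (Blume-Capel) or wired into one cluster that is not counted (Potts). The partition functions are $Z^0_\Lambda$ and $Z^+_\Lambda$. By (i) and (ii), if $\Lambda\subset\Lambda'$ and $h$ is an increasing function or a positive series defined in $\Lambda$, then
\begin{equation}
\av h^0_\Lambda\le\av h^0_{\Lambda'}\le\av h^+_{\Lambda'}\le\av h^+_\Lambda .\label{mono}
\end{equation}

Positive constants $c,C$ may change from line to line. They depend on $d$ and on the model, and are uniform for $(\beta,\Delta)$ in compact subsets of $(0,\infty)\times\mathbb R$.

\subsection{Results}

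\begin{theorem}\label{t1}
Let $d=2$ and $\theta<3/4$. For each of the above models and all $L\ge2$,
\begin{equation}
\EE\sum_O\big(\av O^+_{\Lambda_L}-\av O^0_{\Lambda_L}\big)\le C_\theta(\ln L)^{-\theta},\label{gap}
\end{equation}
where the sum is over the local energies at the sites of $Q_0$. The quenched free energy $f=\lim_L|\Lambda_L|^{-1}\EE\ln Z^0_{\Lambda_L}$ exists, and it is continuously differentiable in $\beta$ (Potts) or in $(\beta,\Delta)$ (Blume-Capel). For every $q>1$ and $\beta>0$, the free and wired infinite-volume random-cluster measures coincide almost surely.
\end{theorem}

The second result concerns two usual estimators of $\nu$ on the torus. Let $X$ be either
\begin{itemize}
\item the probability, in the Potts model, that some open cycle winds around the torus; or
\item $\ln\av{M^2}$, where $M^2=(\sum_a\sigma_a)^2$ for the Blume-Capel model and $M^2$ is the sum of the squared cluster sizes for the Potts model.
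\end{itemize}
To avoid degenerate graphs we set $X=0$ on samples with an empty ball of radius $L/10$. These have probability at most $Ce^{-cL^d}$.

\begin{theorem}\label{t2}
Let $d\ge2$, and let $X'$ be the derivative of $X$ with respect to $\beta$ or to $\Delta$. Then
\begin{equation}
\EE|X'|\le CL^{d/2}\sqrt{\Var X}+Ce^{-cL^d}.\label{harris}
\end{equation}
In particular, $\EE|X'|\le CL^{d/2}$ for the winding probability and $\EE|X'|\le CL^{d/2}\ln L$ for $\ln\av{M^2}$.
\end{theorem}

Thus samples differ from one another at least as much as if their temperatures were shifted at random by $cL^{-d/2}$, which is the premise of Harris's argument. Simulations usually fix the number of sites, so let $\bar X_N(\beta)$ be the average of $X$ over $N$ independent uniform points of the torus, at fixed $\Delta$.

\begin{corollary}\label{cor}
Suppose that there is finite-size scaling with exponent $\nu>0$ at $\beta_c>0$, in the weak sense that for some $x>0$
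\[
\liminf_{N\to\infty}\big[\bar X_N(\beta_c+xN^{-1/(d\nu)})-\bar X_N(\beta_c-xN^{-1/(d\nu)})\big]>0 .
\]
Then $\nu\ge2/d$.
\end{corollary}

\section{Geometry of the lattice}\label{geo}

On the torus, the statements of this section refer to samples with no empty ball of radius $L/10$.

We first note that {\it the neighbors of any site form a connected subgraph}. Indeed, the boundary of its Voronoi cell is connected, and it is covered by the finitely many closed cells of those neighbors.

\subsection{Switches}

In each block place a regular simplex of circumradius $\rho=1/(4d+4)$, concentric with the block. Put small balls $B_0,\dots,B_d$ around its vertices and $B_*$ around its midpoint, each of volume $1/\lambda$. The block is a {\it switch} if it contains exactly one site $a_j$ in each $B_j$, at most one site $x$ in $B_*$, and no other site. We call the $a_j$ its corners and $x$ its center. Switch $i$ is on ($\xi_i=1$) if the center is present, and off ($\xi_i=-1$) otherwise.

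Blocks are switches independently, with probability $2e^{-\lambda}$. Let $\cF$ be the $\sigma$-field generated by the set of sites with all centers deleted. It determines which blocks are switches. A Poisson variable of mean one is equally likely to be $0$ or $1$. Hence, {\it given $\cF$, the $\xi_i$ are independent fair signs}.

\begin{lemma}\label{lsw}
For large $\lambda$, the center of a switch is joined to its $d+1$ corners and to no other site. The corners are joined to one another in both states. The bonds between sites other than centers do not depend on $\xi$.
\end{lemma}

\begin{proof}
Consider a closed ball that contains $x$ and has no corner in its interior. Its midpoint lies in
\[
\Sigma=\{y:|y-x|\le|y-a_j|\text{ for all }j\}.
\]
If the $d+2$ points are at the midpoints of their small balls, $\Sigma$ is a regular simplex of circumradius $d\rho/2$. The ball then lies within distance $(d+1)\rho=1/4$ of the midpoint of the block. By continuity, for large $\lambda$ the set $\Sigma$ is always a simplex, and every such ball lies in the interior of the block. So $x$ can be joined only to corners.

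The ball through $x$ around a vertex of $\Sigma$ is therefore empty in both states, and it passes through $d$ corners. Since $d\ge2$, these balls join every pair among $x,a_0,\dots,a_d$.

Finally, turning a switch off leaves empty balls empty. Turning it on can spoil only balls inside the block. Such balls join only corners, which remain joined.
\end{proof}

The proof also shows that the existence of an empty ball of radius $L/10$ is determined by $\cF$.

\subsection{Coordination numbers along paths}

We shall transport correlations to the nearest switch along a path $P$, at a cost exponential in $\deg P=\sum_{a\in P}\deg a$, where $\deg a$ is the coordination number. The tail of $\deg P$ must therefore decay faster than every exponential. Lattice-animal estimates are standard for Voronoi tilings (see, for instance, \cite{pr}). To get the faster decay we combine them with Kneser's inequality for parallel sets \cite{kneser}.

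An {\it $n$-void} at a block $Q$ is a bounded union $U$ of empty balls with two properties: $U\cup Q$ is connected, and there is a nonempty set $Y$ of at most $n$ points of space such that each of the balls is at distance at most $1$ from $Y$.

\begin{lemma}\label{lvoid}
For every $K>0$ there is $\varepsilon(K)>0$ such that, for $t\ge2$, with probability at least $1-e^{-Kt}$ no $\varepsilon(K)t$-void at $Q$ contains more than $t$ sites.
\end{lemma}

\begin{proof}
An animal is a set of blocks that includes $Q$ and has connected closed union. There are at most $A^n$ animals of size $n$, with $A=A(d)$. Let $U$ be an $\varepsilon t$-void, and let $\mathcal A$ be the animal formed by $Q$ and the blocks that meet $U$.

We first bound $|\mathcal A|$. The balls of radius at most $\sqrt d$ lie within distance $2\sqrt d+1$ of $Y$. Any point of a larger ball belongs to a sub-ball of radius $\sqrt d$, and this sub-ball contains a vacant block. Hence, for some $C_1=C_1(d)$,
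\[
|\mathcal A|\le C_1\big(|Y|+\#\{\text{vacant blocks of }\mathcal A\}\big).
\]
Take $\varepsilon\le1/(2C_1)$ and $K_1=K+1$. If $|\mathcal A|=n>K_1t$, at least $n/(2C_1)$ of its blocks are vacant. An animal of size $n$ with this property exists with probability at most $(2A)^ne^{-\lambda n/(2C_1)}$, which is at most $e^{-n}$ because $\lambda$ is large. So, outside an event of probability $2e^{-K_1t}$, we always have $|\mathcal A|\le K_1t$.

Next we cover the sites of $U$ by few blocks. Fix $r\ge2\sqrt d$. The sites lying on balls of radius less than $r$ are covered by $Cr^d\varepsilon t$ blocks. Each other site of $U$ lies on an empty ball of radius exactly $r$ contained in $U$. Choose one such ball for each of them, and let $H$ be the finite set of midpoints. All these sites are at distance exactly $r$ from $H$.

Let $V(s)$ be the volume of the $s$-neighborhood of $H$. Each Voronoi cell of $H$ is star-shaped about its point of $H$, so $V(s)/s^d$ is nonincreasing. The number of blocks containing these sites is thus at most
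\[
V(r+\sqrt d)-V(r-\sqrt d)\le \frac Cr\,V(r-\sqrt d)\le\frac Cr\,|\mathcal A| .
\]
Altogether, the sites of $U$ lie in at most $\delta t$ blocks of $\mathcal A$, where $\delta=C(r^d\varepsilon+K_1/r)$.

There are at most $2(2A)^{K_1t}$ subsets of animals of size at most $K_1t$. A given set of at most $\delta t$ blocks holds more than $t$ sites with probability at most $(e\lambda\delta)^t$. Choose $r$, and then $\varepsilon$, so that $(2A)^{K_1}e\lambda\delta\le e^{-K_1}$. The total probability of failure is at most $4e^{-K_1t}\le e^{-Kt}$.
\end{proof}

Let $i(Q)$ be the switch nearest to $Q$, with ties broken by a fixed rule, and let $R_Q$ be its distance from $Q$. On the torus we restrict attention to samples that have a switch.

Let $G^+$ be the graph with all switches on, and let $N_Q$ be the number of its sites in $Q$. For each such site $a$, choose a path $P_a$ from $a$ to the corner $a_0$ of $i(Q)$ that minimizes $\deg^+P_a$, the sum of the degrees in $G^+$. Put
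\[
W_Q=R_Q+N_Q+\max_{a\in Q}\deg^+P_a ,
\]
with $\max\emptyset=0$. This quantity is $\cF$-measurable. A minimizing path has no center in its interior, since the corners of a switch are joined to one another. So $P_a$ is present in the actual lattice whenever $a$ is. There are at most $2W_Q^2$ local energies at the sites of $Q$.

\begin{lemma}\label{lW}
For every $K$ one has $\EE e^{KW_Q}\le C_K$, uniformly in $Q$ and $L$.
\end{lemma}

\begin{proof}
The probability that $R_Q>s$ is at most $Ce^{-cs^d}$, and $N_Q$ exceeds a Poisson variable by at most one. It remains to treat the paths. An absent center has a path whose weight exceeds that for $a_0$ by $d+1$, so it is enough to consider actual sites $a\in Q$.

Put $\varepsilon=\varepsilon(K)$ and $\varepsilon'=\varepsilon(K/\varepsilon)$, and let $t$ be large. Suppose that $R_Q+\sqrt d+2\le\varepsilon'\varepsilon t$. The largest empty balls around the points of the segment $[a,a_0]$ form an $\varepsilon'\varepsilon t$-void. This void contains every site whose cell meets the segment, and those sites connect $a$ to $a_0$. By Lemma \ref{lvoid}, outside an event of probability $e^{-Kt}$, a shortest path $P$ from $a$ to $a_0$ has at most $\varepsilon t$ sites.

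Now choose one empty ball for each bond with an end on $P$. These balls form an $\varepsilon t$-void. Outside another event of probability $e^{-Kt}$, the sites of $P$ therefore have at most $t$ neighbors in all. No site is joined to more than three sites of a shortest path, so $\deg P\le3t$. Turning switches on raises each degree by at most one, so $\deg^+P_a\le6t$.

The exceptional events do not depend on $a$. Their total probability is at most $2e^{-Kt}+Ce^{-c(\varepsilon'\varepsilon t)^d}$. Since $d\ge2$ and $K$ is arbitrary, the lemma follows.
\end{proof}

\section{Response to a switch}\label{resp}

We work on the torus, or in a region $\Lambda$ with free boundary conditions. An observable $h$ has two versions, $h_\on$ and $h_\off$, according to the state of a given switch $i$. We write $\nabla_i$ for the value of a quantity with this switch on minus its value with the switch off. Call $h$ {\it admissible} for a path $P$ if the following holds.
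\begin{itemize}
\item Potts model: both versions are increasing, and $h_\on\ge h_\off$ when all bonds at the center $x$ are closed.
\item Blume-Capel model: $h_\off$ and $h_\on-h_\off$ are positive series, of degree at most two in each spin of $P\cup\{x\}$.
\end{itemize}
The winding indicator and $M^2$ are admissible for every path. The next statement is in the spirit of the comparisons of influences in \cite{enh}.

\begin{proposition}\label{prop}
Let $P$ be a path from a site $a$ to the corner $a_0$ of switch $i$, such that the system contains $P$ and all its neighbors. Let $O$ be a local energy at $a$, and let $h$ be admissible. Then, in either state of the switch,
\begin{equation}
0\le\Cov(h,O)\le e^{C\deg P}\,\nabla_i\av h.\label{cmp}
\end{equation}
If moreover $h\ge0$ and $\av h>0$ in both states, then
\begin{equation}
\Cov(h,O)/\av h\le e^{C\deg P}\,\nabla_i\ln\av h.\label{cmplog}
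\end{equation}
\end{proposition}

To deduce (\ref{cmplog}) from (\ref{cmp}), put $\delta=\nabla_i\ln\av h\ge0$. The left side of (\ref{cmplog}) is at most $e^{C\deg P}(e^\delta-1)$, which suffices if $\delta\le1$. It is also at most $2\max|O|$, which suffices if $\delta>1$. The lower bound in (\ref{cmp}) is (i) or (ii). We prove the upper bound for each model in turn.

\subsection{$q$-state Potts model}

We claim that for two distinct bonds $e=ab$ and $e'=ab'$ at any site $a$ of $P$,
\begin{equation}
\Cov(h,\omega_{e'})\ge e^{-C\deg a}\Cov(h,\omega_e).\label{turn}
\end{equation}
Let $\gamma$ be a simple path from $b$ to $b'$ through neighbors of $a$. Let $E$ consist of the bonds of $\gamma$ and all bonds at $a$ except $e$, so that $e'\in E$ and $|E|\le2\deg a$. Let $\psi$ be the conditional mean of $\omega_{e'}$ given the bonds outside $E$. By (i), $\psi$ is increasing, and it equals $p'$ plus $p-p'$ times the conditional probability that $a$ and $b'$ are connected without using $e'$.

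Fix the bonds outside $E\cup\{e\}$, and change $e$ from closed to open. The conditional law on $E$ increases, and the connection event becomes larger. In particular, it gains the configuration in which $\gamma$ is open and the rest of $E\setminus\{e'\}$ is closed. Therefore $\psi$ rises by at least
\[
\kappa=(p-p')\min(p',1-p)^{2\deg a},
\]
and $\psi-\kappa\omega_e$ is increasing. The conditional FKG inequality, followed by the unconditional one, gives $\Cov(h,\omega_{e'})\ge\Cov(h,\psi)\ge\kappa\Cov(h,\omega_e)$. This is (\ref{turn}).

Applying (\ref{turn}) along $P$, we get $\Cov(h,O)\le e^{C\deg P}\Cov(h,\omega_e)$ for every bond $e$ at $a_0$. Also,
\[
\Cov(h,\omega_e)\le\av h-\av{h\mid\omega_e=0}.
\]

{\it Switch on.} Take $e=a_0x$. Conditioning all bonds at $x$ to be closed gives the measure with the switch off. Hence $\av h_\off\le\av{h\mid\omega_e=0}$, and $\Cov(h,\omega_e)\le\nabla_i\av h$.

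{\it Switch off.} Take $e=a_0a_1$. Inserting $x$ and summing over its bonds multiplies the weight by
\[
g(\omega)=\sum_{A\subset\{a_0,\dots,a_d\}}v^{|A|}q^{1-n(A)},
\]
where $n(A)$ is the number of clusters that meet $A$. Every term is bounded and increasing. The term with $A=\{a_0,a_1\}$ is $v^2(q^{-1}+(1-q^{-1})\chi)$, where $\chi$ is the indicator that $a_0$ and $a_1$ are connected. Thus
\[
\nabla_i\av h\ge\frac{\av{hg}}{\av g}-\av h\ge c\Cov(h,\chi)=c\,\av{1-\chi}\big(\av h-\av{h\mid\chi=0}\big).
\]
Here $\av{1-\chi}\ge(1-p)^{\deg a_0}$. The decreasing event $\{\chi=0\}$ is contained in $\{\omega_e=0\}$, so the conditional FKG inequality gives $\av{h\mid\chi=0}\le\av{h\mid\omega_e=0}$. Hence $\nabla_i\av h\ge e^{-C\deg a_0}\Cov(h,\omega_e)$, and (\ref{cmp}) follows.\qed

\subsection{Spin-$S$ Ising and Blume-Capel models}

Let $\mu(\sigma)\propto e^{-\Delta\sigma^2}$ be the normalized single-site law, and normalize $Z$ accordingly. Following Ginibre \cite{ginibre}, take two replicas $\sigma=t+r$ and $\sigma'=t-r$. Write $[\,\cdot\,]$ for the average when all their spins are independent with law $\mu$.

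The single-site moments $m_{j,k}=[t^jr^k]$ are symmetric in $j,k$. They vanish unless $j$ and $k$ are both even, and they satisfy
\begin{equation}
c\,2^{-k}m_{j,k}\le m_{j+2,k}\le S^2m_{j,k}.\label{mom}
\end{equation}
The upper bound is clear. For $j\ge2$ the lower bound holds because $t\ne0$ implies $|t|\ge1/2$. For $j=0$, use $m_{0,k}\le S^k$ and the pair $(\sigma,\sigma')=(S,1-S)$, for which $t=1/2$ and $r\ge S/2$.

Let $Y$ be a positive series in the variables $t,r$. Expanding the exponential and using the upper bound in (\ref{mom}), we get
\begin{equation}
c\,[Y(1+t_at_b)]\le[Ye^{Kt_at_b}]\le C\,[Y(1+t_at_b)],\qquad\beta\le K\le2\beta .\label{lin}
\end{equation}
The same holds with $r$ in place of $t$. The series $\hat h=h(t+r)-h(t-r)$ is positive. Put
\[
\Phi=\prod_{\av{a,b}}e^{2\beta t_at_b}e^{2\beta r_ar_b},\qquad\Gamma(a,b)=Z^{-2}[\hat h\,t_ar_b\,\Phi]\ge0 .
\]
Then $\Cov(h,\sigma_a\sigma_b)=\Gamma(a,b)+\Gamma(b,a)$, also when $a=b$.

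We claim that if $a\in P\cup\{x\}$ and $a'$ is a neighbor of $a$, then for any $b$
\begin{equation}
\Gamma(a,b)\ge e^{-C\deg a}\,\Gamma(a',b).\label{move}
\end{equation}
Let $Y$ be $\hat h\,r_b\Phi$ with the factor $e^{2\beta t_at_{a'}}$ removed. By (\ref{mom}) and (\ref{lin}),
\[
Z^2\Gamma(a',b)\le C\big([Yt_a]+[Yt_{a'}]\big),\qquad Z^2\Gamma(a,b)\ge c\big([Yt_a]+[Yt_{a'}t_a^2]\big).
\]
The lower bound in (\ref{mom}) gives $[Yt_{a'}t_a^2]\ge c[\tilde Yt_{a'}]$, where $\tilde Y$ is $Y$ with $r_a$ replaced by $r_a/2$. This replacement divides the coefficients of $\hat h\,r_b$ by at most $8$. It also changes $2\beta$ to $\beta$ in $\deg a$ exponential factors, and by (\ref{lin}) each such change costs a bounded factor. So $[Yt_{a'}t_a^2]\ge e^{-C\deg a}[Yt_{a'}]$, which proves (\ref{move}).

By symmetry, the same bound holds in the second argument of $\Gamma$. Moving both arguments along $P$ gives
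\[
\Cov(h,O)\le e^{C\deg P}\,\Gamma(a_0,a_0).
\]
It remains to show that $\nabla_i\av h\ge c\,\Gamma(a_0,a_0)$.

{\it Switch off.} Inserting $x$ multiplies the weight by $g=\sum_\sigma\mu(\sigma)\exp(\beta\sigma\sum_j\sigma_{a_j})$. This is a bounded positive series that contains a term $c\sigma_{a_0}^2$. By (ii),
\[
\nabla_i\av h\ge\Cov(h,g)/\av g\ge c\Cov(h,\sigma_{a_0}^2)=2c\,\Gamma(a_0,a_0).
\]

{\it Switch on.} Give the bond $xa_0$ a variable coupling $K$. By (ii), $\av h_\off$ is at most the value of $\av{h_\on}$ at $K=\beta/2$. Therefore
\[
\nabla_i\av h\ge\int_{\beta/2}^\beta\Cov_K(h,\sigma_x\sigma_{a_0})\,dK\ge c\,\Gamma(x,a_0)\ge c'\,\Gamma(a_0,a_0).
\]
The second inequality uses (\ref{lin}) and the fact that $Z$ changes by a bounded factor. The third is (\ref{move}), with $\deg x=d+1$. This completes the proof of Proposition \ref{prop}.\qed

\section{Imry-Ma criterion on planar lattices}\label{im}

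In this section $d=2$ and the lattice is infinite. Draw the bonds as segments. Empty balls chosen for the bonds that meet a given block form a $1$-void, so by Lemma \ref{lvoid} the number of these bonds has finite mean. Hence $\EE|\partial\Lambda|$ is at most $C$ times the perimeter of $\Lambda$.

\subsection{Boundary free energy}

Let $F_\Lambda=\ln(Z^+_\Lambda/Z^0_\Lambda)=\ln\av{h_\Lambda}^0_\Lambda$. For the Potts and Blume-Capel models, respectively,
\[
h_\Lambda=\sum_{A\subset\partial\Lambda}v^{|A|}q^{-n(A)},\qquad
h_\Lambda=\exp\Big(\beta S\sum_{ab\in\partial\Lambda,\ a\in\Lambda}\sigma_a\Big),
\]
where $n(A)$ counts the clusters in $\Lambda$ touched by the bonds of $A$. It follows that
\begin{equation}
0\le F_\Lambda\le C|\partial\Lambda| .\label{Fb}
\end{equation}
The observable $h_\Lambda$ is admissible for every path that lies in $\Lambda$ together with its neighbors.

For a switch $Q\subset\Lambda$ put $I_Q(\Lambda)=\nabla_QF_\Lambda$, and put $I_Q(\Lambda)=0$ for other blocks. For the Blume-Capel model, $I_Q(\Lambda)=\ln(\av g^+_\Lambda/\av g^0_\Lambda)$, computed with the switch off. For the Potts model, it is the logarithm of the ratio of the free to the wired probability that all bonds at $x$ are closed, computed with the switch on. By (\ref{mono}), $I_Q(\Lambda)$ lies in $[0,C]$ and decreases as $\Lambda$ grows. In particular, $m(n)=\EE I_Q(\Lambda_n(Q))$ is nonincreasing in $n$, and it does not depend on $Q$.

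\begin{lemma}\label{lm}
For large $n$ one has $m(n)\le C(\ln n)^{-3/4}(\ln\ln n)^{1/2}$.
\end{lemma}

The proof is the polygon-growing argument of Ding and Wirth \cite{dw}, with the randomized acceptance rule of Su and Sun \cite[Theorem 3.1]{susun}. We apply it to the switches, using graphs of functions as polygons.

\begin{proof}
It suffices to take $n=16^J$ with $J$ large. Put $\tau=J^{-1/2}$ and $T=2\sqrt{\ln J}$. For a function $\psi\ge0$ on $[0,n]$, let $\Lambda(\psi)$ be the union of the blocks of $[0,n]^2$ whose midpoints lie strictly above its graph.

{\it The construction.} Start from $\psi=0$. In generation $j=1,\dots,J$, put $r=4^{-j}n$ and divide $[0,n]$ into intervals of length $4r$. The current $\psi$ is affine on each of them. For each interval in turn, propose to add to $\psi$ the symmetric tent of height $\tau r$ supported on the middle half of the interval. Let $\Lambda\supset\Lambda'$ be the regions before and after the proposed addition.

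The {\it cap} of the proposal consists of the blocks of $\Lambda\setminus\Lambda'$ whose midpoints lie above the graph of $\psi+\tau r/2$. These are the midpoints in a triangle of area $\tau r^2/4$ and perimeter at most $CJr$. Since $r\ge4^J$, their number $k$ is at least $\tau r^2/8$. Let $\zeta=k^{-1/2}\sum_i\xi_i$, summed over the switches in the cap, and let $\bar\zeta=\max(-T,\min(T,\zeta))$. Using independent auxiliary randomness, accept the proposal with probability $(1+\bar\zeta/T)/2$.

An accepted cap lies outside every later $\Lambda$. A rejected cap lies inside every later $\Lambda'$, because the later tents above any point have total height at most $\tau r/3$. So the caps are disjoint. Given a list of earlier decisions, the regions and caps are deterministic, and the law of the lattice has density
\[
\prod_{\text{accepted}}(1+\bar\zeta/T)\prod_{\text{rejected}}(1-\bar\zeta/T)
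\]
with respect to its original law. Here we used that, under the original law and given $\cF$, the factors are independent with mean one.

{\it The gain in one step.} For a deterministic region put $\hat F_\Lambda=F_\Lambda-\EE F_\Lambda$, and let $H=\hat F_\Lambda-\hat F_{\Lambda'}$. This variable does not depend on the signs in the accepted caps. It is nonincreasing in the signs in the rejected caps, because there $\nabla_QH=I_Q(\Lambda)-I_Q(\Lambda')\le0$. The factors of the rejected caps are nonincreasing too. Apply the FKG inequality for independent signs, conditionally on $\cF$ and on all signs outside the rejected caps. It shows that the expected decrease of $\hat F$ in this step, given the earlier decisions, is at least
\[
\tfrac12\EE\big[H(1+\bar\zeta/T)\big]=\EE[H\bar\zeta]/(2T).
\]
Since $\Lambda\subset\Lambda_n(Q)$ for each block $Q$ of the cap,
\[
\EE[H\zeta]=\frac1{2\sqrt k}\sum_{Q\in\text{cap}}\EE I_Q(\Lambda)\ge\frac{\sqrt k}2\,m(n).
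\]
Condition now on $\cF$ and on the signs outside the current cap. The variance of $H$ is at most $Ck$, by the Efron-Stein inequality. The variable $\zeta-\bar\zeta$ has mean zero and, by Hoeffding's inequality, $L^2$ norm at most $2e^{-T^2/4}=2/J$. Hence
\[
\EE[H\bar\zeta]\ge\sqrt k\,\big(m(n)/2-C/J\big).
\]
If $m(n)\le4C/J$, we are done. Otherwise each step lowers the mean of $\hat F$ by at least $c\sqrt\tau\,r\,m(n)/T$.

{\it Summation.} In each generation the values of $r$ add up to $n/4$. The initial mean of $\hat F$ is zero, so its final mean is at most $-cJ^{3/4}n\,m(n)/T$. On the other hand, a tent lengthens the graph of $\psi$ by at most $\tau^2r$, because the second derivative of $\sqrt{1+s^2}$ is at most one. Every possible final graph thus has length at most $5n/4$, and every possible final region has perimeter at most $Cn$. By (\ref{Fb}), the final value of $\hat F$ is at least $-Cn$. Therefore $m(n)\le CTJ^{-3/4}$.
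\end{proof}

\subsection{Proof of Theorem \ref{t1}}

Let $L$ be large, and write $\Lambda=\Lambda_{2L}$, $W=W_{Q_0}$ and $i=i(Q_0)$. Consider the event that $W\le\sqrt L$ and that no bond longer than $\sqrt L/2$ has an end in $\Lambda$. Such a long bond would give an empty ball of radius $\sqrt L/4$ meeting $\Lambda$. With Lemma \ref{lW}, this shows that the event fails with probability at most $Ce^{-\sqrt L}$. By the Cauchy-Schwarz inequality, its failure contributes at most $Ce^{-\sqrt L/2}$ to the left side of (\ref{gap}) for $\Lambda$.

On this event, the paths $P_a$ with $a\in Q_0$ lie in $\Lambda$ together with their neighbors, and $\Lambda_L(i)\subset\Lambda$. For a local energy $O$ at such a site, (\ref{cmplog}) gives
\[
\av O^+_\Lambda-\av O^0_\Lambda=\frac{\Cov^0_\Lambda(h_\Lambda,O)}{\av{h_\Lambda}^0_\Lambda}\le e^{CW}I_i(\Lambda)\le e^{(C+1)W}Y,
\]
where $Y=\sum_Qe^{-\dist(Q,Q_0)}I_Q(\Lambda_L(Q))$. The variable $Y$ is bounded, and $\EE Y\le Cm(L)$. By H\"older's inequality and Lemma \ref{lW},
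\[
\EE\big[W^2e^{(C+1)W}Y\big]\le C_\gamma\,m(L)^\gamma\qquad\text{for every }0<\gamma<1 .
\]
Lemma \ref{lm} now gives (\ref{gap}) for $\Lambda_{2L}$, and (\ref{mono}) extends it to all sizes.

The limiting free and wired random-cluster measures are stochastically ordered. By (\ref{gap}) and translation invariance, they almost surely give every bond the same probability of being open. Hence they coincide.

We turn to the free energy. Put $f_n=|\Lambda_n|^{-1}\EE\ln Z^0_{\Lambda_n}$. Deleting a bond or an isolated site changes $\ln Z$ by a bounded amount. Cutting $\Lambda_n$ into translates of $\Lambda_L$ and a remainder therefore gives $|f_n-f_L|\le C/L+CL/n$, so the limit $f$ exists.

Let $y$ be $\ln v$ for the Potts model, and either $\beta$ or $-\Delta$ for the Blume-Capel model. Let $u_L^0$ and $u_L^+$ be the disorder averages, in the two states on $\Lambda_L$, of the sum over the sites of $Q_0$ of the local energies conjugate to $y$. Each bond is counted with weight $1/2$ at each end. These functions are continuous in the parameters, by dominated convergence. By (\ref{mono}) and (\ref{gap}), they converge locally uniformly to a common limit $u$, which is thus continuous.

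Apply (\ref{mono}) to every block $Q$ with $\Lambda_L(Q)\subset\Lambda_n$. This gives
\[
u^0_L-CL/n\le\partial_yf_n\le u^+_L+CL/n .
\]
Integrating in $y$, and letting $n\to\infty$ and then $L\to\infty$, we obtain $f(y_2)-f(y_1)=\int_{y_1}^{y_2}u\,dy$. So the partial derivatives of $f$ exist and are continuous.\qed

\section{Harris criterion in all dimensions}\label{ha}

\subsection{Proof of Theorem \ref{t2}}

Let $h$ be the winding indicator or $M^2$, so that $X$ is $\av h$ or $\ln\av h$. Then $|X'|$ is at most $C$ times the sum, over all local energies $O$, of $\Cov(h,O)$ or of $\Cov(h,O)/\av h$, respectively. In particular $|X'|\le CN^2$, where $N$ is the number of sites. The samples without a switch therefore contribute at most $Ce^{-cL^d}$ to $\EE|X'|$.

Consider the samples that have a switch and no empty ball of radius $L/10$. They form an event of $\cF$. On it, Proposition \ref{prop} applied to the paths $P_a$ gives
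\[
|X'|\le\sum_iw_i\nabla_iX,\qquad w_i=\sum_{Q:\,i(Q)=i}e^{CW_Q}.
\]
Set $w_i=0$ on the other samples. The weights are $\cF$-measurable. If $i(Q)=i(Q')$, then $\dist(Q,Q')\le W_Q+W_{Q'}$. By Lemma \ref{lW},
\[
\EE\sum_iw_i^2\le\sum_{Q,Q'}e^{-\dist(Q,Q')}\,\EE e^{(C+1)(W_Q+W_{Q'})}\le CL^d .
\]
Given $\cF$, the signs $\xi_i$ are centered and orthonormal, and $\EE[X\xi_i\mid\cF]=\frac12\EE[\nabla_iX\mid\cF]$. Bessel's inequality gives
\[
\sum_i\EE[\nabla_iX\mid\cF]^2\le4\Var(X\mid\cF).
\]
Since $\EE\Var(X\mid\cF)\le\Var X$, the Cauchy-Schwarz inequality yields (\ref{harris}).

For the winding probability, $\Var X\le1$. For the other observable, $cN\le\av{M^2}\le CN^2$, so $\Var X\le\EE X^2\le C(\ln L)^2$.\qed

\subsection{Proof of Corollary \ref{cor}}

By dilation invariance, $\bar X_N$ does not depend on the side of the torus. Hence $\EE X$ is the average of $\bar X_N$ over a Poisson number $N$ of mean $\lambda L^d$. Each $\bar X_N$ is nondecreasing in $\beta$, and $N\ge\lambda L^d/2$ with probability tending to one. The hypothesis thus implies that, for large $L$, $\EE X$ rises by at least $c$ on an interval of length $CL^{-1/\nu}$ around $\beta_c$. Theorem \ref{t2} gives $c\le CL^{d/2-1/\nu}\ln L$, so $1/\nu\le d/2$.\qed

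\begin{table}
\caption{\label{tab} Undirected VD lattices with equal couplings. The Monte Carlo results are those collected in Table 2 of \cite{review}. The bounds on $1/\nu$ are in the sense of Corollary \ref{cor}.}
\begin{center}
\begin{tabular}{lll}
\hline\hline
model & Monte Carlo & thermodynamic limit\\
\hline\hline
$2d$ Ising-$1/2$ & $1/\nu=0.964(28)$ & no latent heat, $1/\nu\le1$\\
$2d$ Ising-$1$ & $1/\nu=1.016(8)$ & no latent heat, $1/\nu\le1$\\
$2d$ Ising-$3/2$ & $1/\nu=1.13(3)$ & no latent heat, $1/\nu\le1$\\
$2d$ Blume-Capel, any $S$ and $\Delta$ & not listed & no latent heat, $1/\nu\le1$\\
$2d$ Potts, $q=3$ & $1/\nu=1.19(2)$ & no latent heat, $1/\nu\le1$\\
$2d$ Potts, $q=4$ & $1/\nu=1.377(9)$ & no latent heat, $1/\nu\le1$\\
$2d$ Potts, $q=6,8$ & first order & no latent heat, $1/\nu\le1$\\
$3d$ Ising-$1/2$ & $1/\nu=1.5875(12)$ & $1/\nu\le3/2$\\
\hline\hline
\end{tabular}
\end{center}
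\end{table}

\section{Discussion}

Table \ref{tab} compares the theorems with the simulations. On the planar VD lattice the Potts model has no latent heat for any $q$, whereas on the square lattice its transition is discontinuous for $q>4$ \cite{dghmt}. In the planar Blume-Capel model, neither the energy nor the mean of $\sigma^2$ jumps anywhere in the $(\beta,\Delta)$ half-plane.

The regular-lattice exponents of the planar three- and four-state Potts models ($1/\nu=6/5$ and $3/2$) and of the three-dimensional Ising model ($1/\nu\approx1.587$) cannot describe the asymptotic scaling of disorder averages on VD lattices. The first-order entries of the table, and the exponents that exceed the bounds, can therefore only reflect the behavior of finite systems. The same applies, for these models, to the modified criteria of \cite{bv}. Euler's relation does not constrain the switches: turning one on adds one site and three bonds, and leaves the mean coordination number equal to six.

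The simulations may well be accurate at the sizes studied. Switches are rare, our constants are far from optimal, and we obtain no realistic estimate of the crossover length. Theorem \ref{t1} excludes a latent heat and the coexistence of distinct free and wired phases, but it does not show that the spontaneous magnetization vanishes at the transition point. Corollary \ref{cor} bounds the finite-size exponent without proving that it exists or identifying the universality class. These questions remain open, as do the corresponding ones for directed lattices.

\end{document}
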